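\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{{\cal D}}
\newcommand{\Db}{\bar{\cal D}}
\newcommand{\e}{\varepsilon}
\newcommand{\ad}{{\dot\alpha}}
\newcommand{\bd}{{\dot\beta}}
\newcommand{\gd}{{\dot\gamma}}
\newcommand{\dd}{{\dot\delta}}
\newcommand{\sF}{{\sf F}}
\newcommand{\sFb}{\bar{\sf F}}
\newcommand{\cb}{\bar\chi}
\newcommand{\pb}{\bar\varphi}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cc}{\text{c.c.}}
\newcommand{\BB}{{\cal B}}

\begin{document}

\title{First-order matter couplings of $N=1$ four-dimensional supergravity:\\ a classification in superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard action of $N=1$ supergravity depends on three functions, and its bosonic part is at most quadratic in derivatives. We extend it to all orders in first derivatives. For any number of chiral multiplets and any compact gauge group, we give a necessary and sufficient condition for an analytic Lagrangian of this kind to be the bosonic part, at vanishing auxiliary fields $F^i$, of an off-shell supersymmetric action, and we solve this condition. Besides the K\"ahler potential and the gauge kinetic function, the solution involves only $\bar\partial$-closed $(1,1)$-forms, a $\bar\partial$-closed $(2,2)$-form, and a product of two ideals of $2\times2$ minors. Every solution is coupled to supergravity with an arbitrary superpotential. As an application we obtain a supergravity completion of the Dirac-Born-Infeld action of a three-brane with its gauge field and any K\"ahler transverse space.
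\vspace{5pt}

\noindent\texttt{keywords: Supergravity, Superspace, Higher derivatives}
\end{abstract}

\section{Introduction}

The coupling of chiral and vector multiplets to $N=1$ supergravity is governed by a K\"ahler potential $K$, a superpotential $W$ and a gauge kinetic function $h_{ab}$ \cite{cfgv,wb}. Its derivation in curved superspace is reviewed in \cite{drv}, whose approach we follow. Many Lagrangians of interest, for instance those of branes, fall outside this framework because they contain first derivatives to all orders. Their field equations are nevertheless of second order. The purpose of this paper is to determine which of these {\it first-order} Lagrangians can be made supersymmetric, and to couple all of those to supergravity.

Several families are known. For chiral multiplets, the integrand $\D\Phi\D\Phi\,\Db\bar\Phi\Db\bar\Phi$ may be multiplied by an arbitrary function \cite{khlo,klo,fk}. The analogous construction for a vector multiplet goes back to \cite{cf}. It is argued in \cite{fnoyy} to be the most general one for a single abelian multiplet, the non-abelian case being left for future work. A Wess-Zumino term in flat superspace was given in \cite{nr} and studied further in \cite{nitta}. General invariants are described in \cite{brandt}, and the operators of low dimension for neutral chiral multiplets in \cite{ciupke}, but these works do not single out the first-order ones. We know of no earlier classification covering several multiplets, or both kinds of multiplets, to all orders.

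We prove that the complete answer is
\begin{equation}\label{eq:intro}
L=L_K+L_h+\big(L_\zeta+L_\beta+L_T+\cc\big)+\text{total derivative}\ .
\end{equation}
The first two terms are the standard ones. The term $L_T$ is an arbitrary element of an explicit ideal, and it contains the families of \cite{khlo,klo,fk,cf,fnoyy}. There are exactly two further terms. One, $L_\beta$, is the gauged version of the term of \cite{nr}. The other, $L_\zeta$, is a magnetic coupling whose simplest case is a known dimension-six operator \cite{adgt}. The main new result is that the list is complete. We also compute the bosonic supergravity action of all these terms. The classification concerns the part of the bosonic Lagrangian which does not depend on the auxiliary fields $F^i$. When $W=0$ it holds after their elimination as well.

The proof evaluates the action on complex configurations which preserve one supercharge. The idea of constraining higher-derivative terms with BPS configurations was used for the Born-Infeld action in \cite{dks}. Here the resulting condition turns out to be sufficient as well as necessary. Conventions are collected in Appendix \ref{app:conv}.

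\section{Superfields in curved superspace}

In this section we recall the properties of old minimal supergravity which we need \cite{wb,drv,bk}, and we define the class of Lagrangians to be studied. The gauge group $G$ is compact, of dimension $p$, and acts unitarily on $n$ chiral superfields $\Phi^i$. The derivatives $\D_\alpha,\Db_\ad$ are covariant under both supergravity and gauge transformations, and $\Db_\ad\Phi^i=\Db_\ad W^a_\alpha=0$.

\subsection{The chiral projector}

We set $\chi^i_\alpha=\D_\alpha\Phi^i$, $\cb^i_\ad=\Db_\ad\bar\Phi^i$ and
\[
\Delta=\tfrac12\e^{\alpha\beta}\D_\alpha\D_\beta\ ,\qquad
\bar\Delta=\tfrac12\e^{\ad\bd}\Db_\ad\Db_\bd\ ,\qquad
\Pi=\bar\Delta+\rho\ ,
\]
where $\rho$ is the multiple of ${\cal R}$ for which $\Pi$ is proportional to the projector $\Db\!\cdot\!\Db-8{\cal R}$. We use three standard identities:
\begin{equation}\label{eq:id}
\Db_\ad\Db_\bd U=\e_{\ad\bd}\bar\Delta U\ ,\qquad
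\Pi\big(\e^{\ad\bd}\Db_\ad V_\bd\big)=0\ ,\qquad
\Pi\chi^i_\alpha=W^a_\alpha k^i_a\ .
\end{equation}
In the first one $U$ has no dotted index. In the last one $k^i_a$ is a constant multiple of $(T_a\Phi)^i$. For bosonic scalars $U,U'$ the Leibniz rule gives
\begin{equation}\label{eq:leib}
\Pi(UU')=U\,\Pi U'+(\bar\Delta U)U'+\e^{\ad\bd}\,\Db_\ad U\,\Db_\bd U'\ .
\end{equation}

A gauge invariant scalar superfield $Y$ defines an invariant Lagrangian $[Y]_D\propto\int{\rm d}^2\Theta\,{\cal E}\,\Pi Y$. We normalise it so that
\begin{equation}\label{eq:D}
[Y]_D=e\,\Delta\Pi Y\big|+\cdots\ ,
\end{equation}
where the dots are proportional to $\Pi Y|$ or to the gravitino. Suppose that each term of $\Pi Y$ contains at least two factors among $\chi,\cb,W_\alpha,\bar W_\ad$. The dots then have no bosonic part, and both derivatives in $\Delta$ must act on these factors, according to
\begin{equation}\label{eq:rule}
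\Delta(\psi\psi')\ \longrightarrow\ -\e^{\alpha\beta}\,\D_\alpha\psi\,\D_\beta\psi'\ .
\end{equation}

\subsection{Lowest order components}

The derivatives of the fermionic superfields are
\begin{equation}\label{eq:letters}
\begin{aligned}
\Db_\ad\chi^i_\alpha&=P^i_{\alpha\ad}\ ,&\quad \D_\alpha\chi^i_\beta&=\e_{\alpha\beta}\sF^i\ ,&\quad \D_\alpha W^a_\beta&=X^a_{\alpha\beta}\ ,\\
\D_\alpha\cb^i_\ad&=\bar P^i_{\alpha\ad}\ ,& \Db_\ad\cb^i_\bd&=\e_{\ad\bd}\sFb^i\ ,& \Db_\ad\bar W^a_\bd&=\bar X^a_{\ad\bd}\ .
\end{aligned}
\end{equation}
We use the same symbols for their lowest components with all fermions set to zero. Then $\sF^i$ is a constant multiple of the auxiliary field $F^i$, and
\begin{equation}\label{eq:low}
P^i_{\alpha\ad}=\nabla_{\alpha\ad}\varphi^i\ ,\qquad
\bar P^i_{\alpha\ad}=\nabla_{\alpha\ad}\pb^i\ ,\qquad
f^a_{\alpha\ad,\beta\bd}=\e_{\alpha\beta}\bar X^a_{\ad\bd}+\e_{\ad\bd}X^a_{\alpha\beta}\ ,
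\end{equation}
where $f^a$ is the field strength. The symmetric parts of $X^a$ and $\bar X^a$ are the two chiral halves $f^a_+$ and $f^a_-$. The traces obey $\tr X^a=-\tr\bar X^a$ and are proportional to the auxiliary field $D^a$. None of these components involves the auxiliary fields $M$ and $b_\mu$ of supergravity.

It is convenient to group the fermions as $\psi_I=(\cb^i_\ad,W^a_\beta)$ and $\bar\psi_K=(\chi^i_\alpha,\bar W^a_\bd)$, where $I$ and $K$ take $N=2n+2p$ values. This defines two $2\times N$ matrices
\begin{equation}\label{eq:M}
(M_+)_{\alpha I}=\D_\alpha\psi_I=(\bar P,X)\ ,\qquad
(M_-)_{\ad K}=\Db_\ad\bar\psi_K=(P,\bar X)\ .
\end{equation}
We denote their $2\times2$ minors by $\Lambda^+_{IJ}$ and $\Lambda^-_{KL}$, the ideals which these generate by ${\cal I}_\pm$, and the sets on which they vanish by $Z_\pm$.

\subsection{First-order Lagrangians}

A {\it first-order Lagrangian} is a real function $L(\varphi,\pb,\nabla\varphi,\nabla\pb,f,D)$ which is analytic near the origin and invariant under $G$ and the proper Lorentz group. As in \cite{drv} we leave out Fayet-Iliopoulos terms: we assume that $L$ and $\partial L/\partial D^a$ vanish at the origin. We give {\it weight} $0$ to $\varphi$, weight $1$ to $P$ and $F$, and weight $2$ to $f$ and $D$, and the same weights to the conjugates.

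Consider now any locally supersymmetric and gauge invariant action for the off-shell multiplets, whose Lagrangian is analytic in the fields and finitely many of their derivatives. We call {\it flat Lagrangian} its bosonic part evaluated in Minkowski space at $M=b_\mu=F^i=0$. The question is which first-order Lagrangians arise in this way. No restriction is put on the derivatives in the terms containing fermions or $F^i$.

\section{Invariant actions}\label{sec:act}

We construct three types of invariants, compute their bosonic parts, and add them to the standard action. All coefficient functions are covariant under $G$ and under the Lorentz group.

\subsection{Terms with four fermionic superfields}

Let $T^{IJKL}$ be analytic in $\Phi,\bar\Phi,P,\bar P,X,\bar X$, and set
\begin{equation}\label{eq:YT}
Y_T=T^{IJKL}\,\psi_I\psi_J\bar\psi_K\bar\psi_L\ .
\end{equation}
A bosonic term arises only when each of the four spinor derivatives in \eqref{eq:D} acts on a different fermionic factor. The bosonic part of $[Y_T]_D$ is therefore $eL_T$, with
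\begin{equation}\label{eq:LT}
L_T=T^{IJKL}\det\begin{pmatrix}
\D_\alpha\psi_I&\D_\alpha\psi_J&\D_\alpha\bar\psi_K&\D_\alpha\bar\psi_L\\
\Db_\ad\psi_I&\Db_\ad\psi_J&\Db_\ad\bar\psi_K&\Db_\ad\bar\psi_L
\end{pmatrix}\ .
\end{equation}
The two off-diagonal blocks of this $4\times4$ matrix are linear in $\sF$ and in $\sFb$ respectively. Hence each term has equal degrees in $\sF$ and $\sFb$, and
\begin{equation}\label{eq:LT0}
L_T\big|_{F=0}=T^{IJKL}\Lambda^+_{IJ}\Lambda^-_{KL}\ .
\end{equation}

\subsection{The term associated to $(1,1)$-forms}

Let $\zeta_{ai}$ depend on $\Phi$ and $\bar\Phi$, and set
\[
Y_\zeta=\zeta_{ai}\langle W^a\chi^i\rangle\ ,\qquad \omega_{ai\bar j}=\zeta_{ai,\bar j}\ .
\]
From \eqref{eq:id} and \eqref{eq:leib} we obtain, up to terms with four fermionic factors,
\[
\Pi Y_\zeta=\zeta_{ai}k^i_b\langle W^aW^b\rangle
+\omega_{ai\bar j}\Big(\sFb^j\langle W^a\chi^i\rangle
-\e^{\alpha\beta}\e^{\ad\bd}\,\cb^j_\ad W^a_\alpha P^i_{\beta\bd}\Big)\ .
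\]
The rule \eqref{eq:rule} then gives the bosonic part $eL_\zeta$, with
\begin{align}
L_\zeta&=\omega_{ai\bar j}\,O^{ai\bar j}-\zeta_{ai}k^i_b\,X^a\!\cdot\!X^b\ ,\label{eq:Lz}\\
O^{ai\bar j}&=\e^{\gamma\delta}\e^{\alpha\beta}\e^{\ad\bd}\,\bar P^j_{\gamma\ad}X^a_{\delta\alpha}P^i_{\beta\bd}-\sF^i\sFb^j\,\tr X^a\ .\nonumber
\end{align}

\subsection{The term associated to a $(2,2)$-form}

Let $\beta_{ij\bar k}(\Phi,\bar\Phi)$ be antisymmetric in $i,j$. Following \cite{nr} we set
\[
Y_\beta=\beta_{ij\bar k}U^{ijk}\ ,\qquad U^{ijk}=[\cb^kJ^{ij}]\ ,\qquad
J^{ij}_\ad=\e^{\alpha\beta}\chi^{[i}_\alpha P^{j]}_{\beta\ad}\ .
\]
We also introduce $c_{ij\bar k\bar l}=\beta_{ij[\bar k,\bar l]}$ and
\[
S^{ij}_{\ad\bd}=\e^{\alpha\beta}P^{[i}_{\alpha\ad}P^{j]}_{\beta\bd}\ ,\qquad
\tilde S^{kl}_{\ad\bd}=\e^{\alpha\beta}\bar P^{[k}_{\alpha\ad}\bar P^{l]}_{\beta\bd}\ ,\qquad
N^{ij}=\langle\chi^{[i}W^a\rangle k_a^{j]}\ .
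\]
Both $S$ and $\tilde S$ are symmetric in their spinor indices. The point to be checked is that the supergravity superfields drop out of $\Pi Y_\beta$.

By \eqref{eq:id}, $\Db_\ad P^j_{\beta\bd}=\e_{\ad\bd}(W^a_\beta k^j_a-\rho\chi^j_\beta)$. The term in $\rho$ does not contribute to $\Db J$, because $\langle\chi^i\chi^j\rangle$ is symmetric in $i,j$. Thus
\[
\Db_\ad J^{ij}_\bd=S^{ij}_{\ad\bd}-\e_{\ad\bd}N^{ij}\ ,\qquad
U^{ijk}=\e^{\ad\bd}\Db_\ad\big(\bar\Phi^kJ^{ij}_\bd\big)+2\bar\Phi^kN^{ij}\ .
\]
The projector annihilates the first term of $U^{ijk}$. Moreover $\Pi N^{ij}=\langle W^bW^a\rangle k_b^{[i}k_a^{j]}=0$. We deduce
\begin{align*}
\Pi U^{ijk}&=2\sFb^kN^{ij}+2[\cb^k\,\Db N^{ij}]\ ,\\
\Db_\gd U^{ijk}&=-\sFb^kJ^{ij}_\gd-\e^{\ad\bd}\cb^k_\ad S^{ij}_{\gd\bd}+\text{(three fermionic factors)}\ .
\end{align*}
Up to terms with four fermionic factors, \eqref{eq:leib} now gives
\[
\Pi Y_\beta=\beta_{ij\bar k}\,\Pi U^{ijk}
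+c_{ij\bar k\bar l}\Big(2\sFb^lU^{ijk}-\e^{\ad\gd}\e^{\bd\dd}\,\cb^l_\ad\cb^k_\bd S^{ij}_{\gd\dd}\Big)\ .
\]
This expression is bilinear in the fermionic superfields and does not contain ${\cal R}$ or $G_\mu$. Applying \eqref{eq:rule} we find the bosonic part $eL_\beta$, with
\begin{equation}\label{eq:Lb}
L_\beta=c_{ij\bar k\bar l}\Big(2\sF^i\sFb^l\,P^j\!\cdot\!\bar P^k-S^{ij}\!\cdot\!\tilde S^{kl}\Big)
+2\beta_{ij\bar k}k^j_a\,O^{ai\bar k}\ .
\end{equation}

\subsection{The supergravity action}\label{sec:sugra}

Let ${\cal L}_{\rm std}(K,W,h)$ be the standard Lagrangian \cite{wb,drv}. Let $\hat Y_T$ be obtained from $e^{-2K/3}Y_T$ by multiplying $\chi,\cb,P,\bar P$ by $e^{K/6}$ and $W_\alpha,\bar W_\ad,X,\bar X$ by $e^{K/3}$. The action which we consider is
\begin{equation}\label{eq:action}
{\cal L}={\cal L}_{\rm std}(K,W,h)+\Big(\big[Y_\zeta+Y_\beta+\hat Y_T\big]_D+\text{h.c.}\Big)\ .
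\end{equation}

The new bosonic terms contain neither the curvature nor $M$ and $b_\mu$. These auxiliary fields are therefore eliminated exactly as in the standard case, and the same Weyl rescaling leads to the Einstein frame. It multiplies the vierbein by $e^{K/6}$, hence $e$ by $e^{2K/3}$. Rescaling $F$ and $D$ accordingly, a quantity of weight $q$ is multiplied by $e^{-qK/6}$. The terms $eL_\zeta$ and $eL_\beta$ are unchanged since $L_\zeta$ and $L_\beta$ have weight four. For $L_T$ the factors cancel those inserted in $\hat Y_T$. With the sign of $F^i$ chosen as in \cite{wb}, the result is
\begin{equation}\label{eq:bos}
\begin{split}
e^{-1}{\cal L}_{\rm bos}={}&L_{\rm E.H}+L_K+L_h+\big(L_\zeta+L_\beta+L_T+\cc\big)\\
&+e^{K/2}\big(F^i(W_i+K_iW)+\cc\big)+3e^K|W|^2\ .
\end{split}
\end{equation}
Here $L_{\rm E.H}$ is the Einstein-Hilbert term, and
\[
L_K=K_{i\bar j}\big(\nabla_\mu\varphi^i\nabla^\mu\pb^j+F^i\bar F^j\big)+\mu_aD^a\ ,\qquad
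L_h=h_{ab}\,X^a\!\cdot\!X^b+\cc\ ,
\]
where $\mu_a\propto K_i(T_a\varphi)^i$ and a constant has been absorbed in $h$.

The Lagrangian \eqref{eq:bos} contains no derivative of an auxiliary field and no second derivative of a matter field. When $W=0$, each term has equal degrees in $F$ and $\bar F$, so that $F^i=0$ solves its own equation.

The right-hand side of \eqref{eq:intro}, at $F=0$, is also a flat Lagrangian. To see this, normalise $K(0)=0$, replace $\hat Y_T$ by $Y_T$ in \eqref{eq:action}, and replace $K$ by the function $K'$ defined by $-3e^{-K'/3}=K-3$.

\section{Classification of first-order Lagrangians}

We now show that nothing has been missed. We derive a necessary condition and state the theorem in Section \ref{sec:bps}. Section \ref{sec:red} reduces the problem to the weights $0$, $2$ and $4$, which are treated in Section \ref{sec:low}, and Section \ref{sec:rest} completes the proof. The elimination of $F^i$ is discussed in Section \ref{sec:F}.

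\subsection{Configurations preserving one supercharge}\label{sec:bps}

Minkowski space with $M=b_\mu=0$ and no gravitino is invariant under constant supersymmetry transformations. Any supergravity action therefore restricts there to a rigid invariant. This invariance is an identity between analytic functions of the fields and their derivatives. It thus holds for the single supercharge $Q$ which acts as $\D_1$, and for complex fields, with $\varphi$ and $\pb$ independent.

Let $\BB$ be the following family of complex bosonic configurations:
\begin{equation}\label{eq:B}
A^a_{1\ad}=0\ ,\qquad \partial_{1\ad}\pb^i=0\ ,\qquad X^a_{12}=0\ ,\qquad F^i=\bar F^i=0\ .
\end{equation}
The fields $\varphi^i$ and $a^a_\ad\equiv A^a_{2\ad}$ are arbitrary, and the third condition fixes $D^a$. By \eqref{eq:low} we have $X_{11}=0$, so that the first row of $M_+$ vanishes on $\BB$. By \eqref{eq:letters} the $Q$-variations of all fermions then vanish on $\BB$.

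Take $\chi_1$ and $\bar W_\ad|$ arbitrary and of compact support, and set the other fermions to zero. The variations of the bosons are
\[
\delta\varphi\propto\chi_1\ ,\qquad \delta A_{\alpha\ad}\propto\e_{1\alpha}\bar W_\ad|\ ,\qquad
\delta\pb=\delta F=\delta\bar F=\delta X_{12}=0\ ,
\]
the last equality following from $\D_1\D_1=0$. These are precisely the variations of $\varphi$ and $a$ within $\BB$. At first order in the fermions, the fermionic part of the action does not contribute to the variation, since each of its terms would contain the variation of a fermion. Hence the bosonic action is stationary. This motivates the following definition.

\medskip
\noindent{\bf Definition.} A Lagrangian is {\it admissible} if its restriction to $\BB$ has identically vanishing Euler-Lagrange expressions with respect to $\varphi^i$ and $a^a_\ad$.

\medskip
\noindent{\bf Theorem.} {\it For a first-order Lagrangian $L$ the following statements are equivalent.
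\begin{enumerate}
\item[(a)] Up to a total derivative, $L$ is the flat Lagrangian of a supergravity action.
\item[(b)] $L$ is admissible.
\item[(c)] Near the origin, $L$ has the form \eqref{eq:intro} at $F=0$, for some real $K$, holomorphic $h$, and some $\zeta,\beta,T$, all analytic.
\end{enumerate}
When they hold, the action \eqref{eq:action} with $W=0$ has the solution $F^i=0$, on which its bosonic part is Einstein gravity minimally coupled to $L$.}

\medskip
We have just proved that (a) implies (b). Section \ref{sec:sugra} shows that (c) implies (a), and gives the last assertion. In particular each term of \eqref{eq:intro} is admissible and may be subtracted from $L$. It remains to prove that (b) implies (c).

\subsection{Reduction to the weights $0$, $2$ and $4$}\label{sec:red}

Dilatations preserve $\BB$, so each part of $L$ of definite weight is admissible by itself. We fix the weight and write $L=\sum_rL_r$, where $L_r$ has degree $r$ in $(f,D)$. Let $Z_1$ be the linear space on which the first row of $M_+$ vanishes. Components of $L$ which vanish on $Z_1$ vanish on $\BB$, and play no role in the condition.

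Let $L_r$ be the first component which does not vanish on $Z_1$. The family $\BB$ is stable under $a\to ta$. At lowest order in $t$, the restriction of $L$ to $\BB$ is the function $\ell$ obtained from $L_r$ by the substitutions
\begin{equation}\label{eq:sub}
\begin{gathered}
P_{1\ad}=v_\ad=\partial_{1\ad}\varphi\ ,\quad P_{2\ad}=w_\ad=\partial_{2\ad}\varphi\ ,\quad
\bar P_{1\ad}=0\ ,\quad \bar P_{2\ad}=u_\ad=\partial_{2\ad}\pb\ ,\\
\bar X_{\ad\bd}=m_{\ad\bd}=\partial_{1\ad}a_\bd\ ,\quad X_{1\beta}=0\ ,\quad X_{21}=\tr m\ ,\quad
X_{22}=s=\e^{\ad\bd}\partial_{2\ad}a_\bd\ .
\end{gathered}
\end{equation}
The variables $v,w,u,m,s$ are coordinates on $Z_1$. The Euler-Lagrange expressions of $\ell$ with respect to $y^A=(\varphi,a)$ must vanish. The coefficient of $\partial_\mu\partial_\nu y$ in these expressions gives
\begin{equation}\label{eq:R}
\frac{\partial^2\ell}{\partial y^A_\mu\,\partial y^B_\nu}+\frac{\partial^2\ell}{\partial y^A_\nu\,\partial y^B_\mu}=0\ ,\qquad y^A_\mu=\partial_\mu y^A\ .
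\end{equation}
This is the familiar property of null Lagrangians \cite{bco}. It implies that $\ell$ is affine in $t$ under any rank-one shift $y^A_\mu\to y^A_\mu+t\,\xi_\mu z^A$. It holds separately for the parts of $\ell$ with given degrees in $\partial\varphi$, $\partial a$ and $u$.

By \eqref{eq:R}, any derivative of $\ell$ with respect to the $y^A_\mu$ is totally antisymmetric in the spacetime indices. The variables $v$ and $m$ are the derivatives of $y$ along the two directions $\partial_{1\ad}$. If $n_v,n_m,\dots$ denote the degrees of a monomial of $\ell$, we thus have
\[
n_v+n_m\le2\ .
\]
On the other hand, Lorentz invariance requires as many undotted indices equal to $1$ as equal to $2$:
\[
n_v=n_w+n_u+2n_s\ .
\]
The weight of the monomial is therefore
\[
n_v+n_w+n_u+2n_m+2n_s=2(n_v+n_m)\in\{0,2,4\}\ .
\]

We conclude that in every other weight $L$ vanishes on $Z_1$. The complex Lorentz transforms of $Z_1$ fill $Z_+$, and complex conjugation exchanges $Z_+$ and $Z_-$. Hence {\it outside the weights $0$, $2$ and $4$, an admissible Lagrangian vanishes on $Z_+\cup Z_-$.}

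\subsection{The weights $0$, $2$ and $4$}\label{sec:low}

We proceed by increasing $r$. At each step we subtract an admissible Lagrangian which removes $L_r$ and modifies only the components of higher $r$.

Two facts are used repeatedly. First, a $\partial$-closed or $\bar\partial$-closed form is exact near the origin, and its potential can be chosen $G$-covariant because the radial homotopy commutes with $G$. Second, let $\tau$ be an invariant three-form built from $\nabla\varphi,\nabla\pb$ and $f$. Then ${\rm d}\tau$ is a first-order total derivative, and it differs from its value for neutral scalars by terms of higher $r$.

We say that a term has type $(j,j')$ if it has degree $j$ in $P$ and $j'$ in $\bar P$. By reality it is enough to consider $j\ge j'$.

\paragraph{Weight $0$.} Here $L=V(\varphi,\pb)$. The equation for $\varphi$ gives $\partial_iV=0$. Since $V$ is real it is constant, hence zero.

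\paragraph{Weight $2$.} We have $L_0=g_{i\bar j}P^i\!\cdot\!\bar P^j+(g'_{ij}P^i\!\cdot\!P^j+\cc)$. A rank-one shift of $\partial\varphi$ gives $g'=0$. Then $\ell=g_{i\bar j}[v^iu^j]$, and its Euler-Lagrange expression vanishes only if $\partial_{[k}g_{i]\bar j}=0$. This is the K\"ahler condition, and we subtract the corresponding $L_K$.

What remains is $L_1=\nu_a(\varphi,\pb)D^a$. As in weight $0$, $\nu_a$ is constant. It vanishes because there is no Fayet-Iliopoulos term and $\mu_a(0)=0$.

\paragraph{Weight $4$, $r=0$.} For constant $\pb$, only the type $(4,0)$ contributes. By \eqref{eq:R} it is the pull-back of a $(4,0)$-form, and the Euler-Lagrange equation says that this form is $\partial$-closed. Writing it as $\partial\tau$, we remove it by subtracting ${\rm d}\tau+\cc$

The type $(3,1)$ is linear in $\bar P$. It obeys \eqref{eq:R} when $\bar P_{1\ad}=0$. By Lorentz invariance it does so for every null $\bar P$, and by linearity for every $\bar P$. It is thus built with an invariant tensor antisymmetric in three vector indices, which must be $\e^{\mu\nu\rho\sigma}$. So it is the pull-back of a $(3,1)$-form. The part of the Euler-Lagrange equation linear in the derivatives of $\pb$ says that this form is $\partial$-closed, and it is removed in the same way.

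We are left with the type $(2,2)$. The product of two vectors has four irreducible components, which gives four structures:
\[
L_0=t_{ij\bar k\bar l}\,(P^i\!\cdot\!\bar P^k)(P^j\!\cdot\!\bar P^l)
+t'_{ij\bar k\bar l}\,(P^i\!\cdot\!P^j)(\bar P^k\!\cdot\!\bar P^l)
-\big(c_{ij\bar k\bar l}\,S^{ij}\!\cdot\!\tilde S^{kl}+\cc\big)\ .
\]
Here $t$ and $t'$ are symmetric, and $c$ is antisymmetric, in each pair of indices. The term in $t'$ has the form \eqref{eq:LT0} and we subtract it. Since $\tilde S=0$ on $Z_1$,
\[
\ell=t_{ij\bar k\bar l}\,[v^iu^k][v^ju^l]+\text{const}\times\overline{c_{ij\bar k\bar l}}\;[u^iu^j][v^kv^l]\ ,
\]
with a non-zero constant. Under a rank-one shift, the term quadratic in the parameter is $t_{ij\bar k\bar l}z^iz^j[\xi u^k][\xi u^l]$, where $\xi_\ad\equiv\xi_{1\ad}$. Hence $t=0$. The Euler-Lagrange equation of the last term is $\partial\bar c=0$, that is $\bar\partial c=0$. Therefore $c_{ij\bar k\bar l}=\beta_{ij[\bar k,\bar l]}$ for some $\beta$, and we subtract $L_\beta+\cc$

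\paragraph{Weight $4$, $r=1$.} The type $(2,0)$ has three structures:
\[
D^a\,P^i\!\cdot\!P^j\ ,\qquad f^{a\mu\nu}\partial_\mu\varphi^i\partial_\nu\varphi^j\ ,\qquad f^a\wedge{\rm d}\varphi^i\wedge{\rm d}\varphi^j\ .
\]
The third one satisfies \eqref{eq:R}. A rank-one shift of $\partial\varphi$ alone excludes the first. Now shift $\partial\varphi$ and $\partial a$ together, so that $f\to f+t\,\xi\wedge A$ with a constant vector $A$ obeying $A_{1\ad}=0$. The second structure produces a term in $t^2$ proportional to $\xi^2(A\!\cdot\!\partial\varphi)-(\xi\!\cdot\!A)(\xi\!\cdot\!\partial\varphi)$, and it is excluded as well.

The type $(2,0)$ is thus $f^a\wedge\theta_a$, where the $\theta_a$ are $(2,0)$-forms. For constant $\pb$, the equation for $\varphi$ gives $\partial\theta_a=0$. We write $\theta_a=\partial\tau_a$ and subtract ${\rm d}(f^a\wedge\tau_a)+\cc$

The type $(1,1)$ also has three structures, containing $f_+$, $f_-$ and $D$ respectively. As a basis we may take $O$, its conjugate, and $D\,P\!\cdot\!\bar P$:
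\[
L_1=\big(\omega_{ai\bar j}O^{ai\bar j}+\cc\big)+d_{ai\bar j}\,D^aP^i\!\cdot\!\bar P^j\ .
\]
On $Z_1$ the quantity $O$ vanishes, while its conjugate is proportional to
\begin{equation}\label{eq:Obar}
\e^{\ad\bd}u^i_\bd\;\e^{\gd\dd}\,\partial_{1\gd}\varphi^j\,\partial_{1\dd}a^a_\ad\ .
\end{equation}
This is a Jacobian and satisfies \eqref{eq:R}. The last term of $L_1$ restricts to a multiple of $d_{ai\bar j}\,\tr m^a\,[v^iu^j]$, which is not affine under a simultaneous rank-one shift. Hence $d=0$. The equation for $a$ then gives $\partial\bar\omega_a=0$. Therefore $\omega_{ai\bar j}=\zeta_{ai,\bar j}$ for some $\zeta$, and we subtract $L_\zeta+\cc$

\paragraph{Weight $4$, $r=2$.} The general form is $L_2=(h_{ab}X^a\!\cdot\!X^b+\cc)+d_{ab}D^aD^b$. On $Z_1$ we have $X^a\!\cdot\!X^b=0$, and $\bar X^a\!\cdot\!\bar X^b=m^a\!\cdot\!m^b$ is a sum of Jacobians. The product $\tr m^a\,\tr m^b$ violates \eqref{eq:R}, so $d=0$. The equation for $\varphi$ gives $\partial_i\bar h_{ab}=0$. Thus $h$ is holomorphic and $L_2=L_h$.

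\subsection{The remaining terms}\label{sec:rest}

After these finitely many subtractions we are left with an analytic Lagrangian $L'$ which vanishes on $Z_+\cup Z_-$. Expand it in powers of $\varphi,\pb$ and by weight. Each coefficient is a polynomial in the entries of $M_\pm$ which vanishes on $Z_+\cup Z_-$. By Appendix \ref{app:ideal} it belongs to ${\cal I}_+{\cal I}_-$. Consequently
\[
L'=T^{IJKL}\Lambda^+_{IJ}\Lambda^-_{KL}
\]
for some formal power series $T$.

Ideals of the ring of convergent power series are closed for the adic topology, by Krull's intersection theorem, so $T$ can be chosen convergent. We then average $T$ over the compact group $G\times SU(2)\times SU(2)$, acting on the complexified variables. This makes it gauge and Lorentz covariant without changing $L'$. Since $L'$ is real, it is equal to $L_{T/2}+\cc$ at $F=0$. The theorem is proved.

\subsection{Elimination of the auxiliary fields $F^i$}\label{sec:F}

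Consider any invariant action whose bosonic part, in Minkowski space with $M=b_\mu=0$, is an analytic function $\tilde L$ of $\varphi,\nabla\varphi,f,D,F$ and their conjugates. Suppose that $\tilde L|_{F=0}$ is a first-order Lagrangian, that $\tilde L$ has no term of weight one (no superpotential), and that $\partial^2\tilde L/\partial F\partial\bar F$ is invertible at the origin. We show that {\it the Lagrangian obtained by eliminating $F$ near the origin is again of the form \eqref{eq:intro}.}

The variations of the fermions still vanish if $\bar F$ is left arbitrary in \eqref{eq:B}. Take $\cb$ as the only non-zero fermion, so that $\delta\bar F\propto\e^{\ad\bd}\partial_{1\ad}\cb_\bd$. Invariance gives $\partial_{1\ad}(\partial\tilde L/\partial\bar F)=0$ for arbitrary $\varphi$, $a$ and $\bar F$. Hence $\partial\tilde L/\partial\bar F$ can depend only on $\pb$ and $u$. Lorentz invariance excludes $u$, and a function of $\pb$ alone would come from a term of weight one. Therefore
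\[
\partial\tilde L/\partial\bar F=0\qquad\text{on } Z_+\ ,\ \text{for } F=0 \text{ and any } \bar F\ .
\]
In particular the $\bar F\bar F$ block of the Hessian vanishes at the origin, and so does the $FF$ block by reality. The equations for $F$ and $\bar F$ thus have a unique analytic solution.

On $Z_+$ we obtain this solution by setting $F=0$ and solving $\partial\tilde L/\partial F=0$ for $\bar F$. The value of $\tilde L$ does not depend on $\bar F$ there, so it equals $\tilde L|_{F=\bar F=0}$. By reality the same holds on $Z_-$. The elimination therefore changes the Lagrangian by a function vanishing on $Z_+\cup Z_-$, which only modifies $T$.

\section{Applications}

The theorem replaces the search for a superspace action by a test on the bosonic Lagrangian. We apply it to three cases.

\subsection{The three-brane with a K\"ahler transverse space}

Superspace forms of the Dirac-Born-Infeld action are known for the gauge field \cite{cf,asy}, for one complex scalar \cite{rt,klo}, and for one $N=2$ vector multiplet \cite{ketov}. We treat here any number of neutral scalars, with any K\"ahler metric $g_{i\bar j}$, together with one abelian gauge field. Set
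\[
\gamma_{\mu\nu}=\eta_{\mu\nu}-2g_{i\bar j}\,\partial_{(\mu}\varphi^i\partial_{\nu)}\pb^j\ ,\qquad
{\mathfrak D}=\frac{\det(\gamma+f)}{\det\eta}\ .
\]

On $\BB$, both $\gamma$ and $f$ vanish on the plane spanned by the $\partial_{1\ad}$. The determinant is then the product of the determinants of the two off-diagonal blocks:
\[
{\mathfrak D}=\det(\Gamma+\kappa m)\det(\Gamma-\kappa m)\ ,\qquad
\Gamma_{\ad\bd}=\e_{\ad\bd}-\kappa\,g_{i\bar j}v^i_\ad u^j_\bd\ ,
\]
where the constant $\kappa$ is defined by $\eta(\partial_{1\ad},\partial_{2\bd})=\kappa^{-1}\e_{\ad\bd}$. For $2\times2$ matrices this reads
\begin{equation}\label{eq:AB}
{\mathfrak D}={\cal A}^2-{\cal C}^2\ ,\qquad
{\cal A}=\det\Gamma+\kappa^2\det m\ ,\qquad {\cal C}=\kappa\,\Gamma\!\cdot\!m\ .
\end{equation}
The first quantity is
\[
{\cal A}=1-\kappa\,g_{i\bar j}[v^iu^j]+\tfrac12\kappa^2g_{i\bar j}g_{k\bar l}[v^iv^k][u^ju^l]+\kappa^2\det m\ .
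\]
Its Euler-Lagrange expressions vanish, because the K\"ahler form and its square are closed and $\det m$ is a Jacobian.

The second quantity is the sum of $\kappa\,\tr m=\nu D$, with $\nu$ a constant, and of a multiple of \eqref{eq:Obar} contracted with the metric. Since $O$ vanishes on $\BB$, there is a constant $\kappa'$ such that the real scalar
\[
\hat D=D+\big(\kappa'g_{i\bar j}O^{i\bar j}+\cc\big)\Big|_{F=0}
\]
satisfies ${\cal C}=\nu\hat D$ on $\BB$.

To find $\nu$, take constant scalars and expand $1-\sqrt{{\mathfrak D}+{\cal C}^2}=1-{\cal A}$ to second order. This shows that $-\frac14f^2-\frac12\nu^2D^2$ has vanishing Euler-Lagrange expressions on $\BB$. So has the standard Lagrangian $-\frac14f^2+\frac12D^2$, whereas $D^2$ has not. Hence $\nu^2=-1$.

We now consider the first-order Lagrangian
\begin{equation}\label{eq:DBI}
L=1-\sqrt{{\mathfrak D}-\hat D^2}\ .
\end{equation}
By \eqref{eq:AB} it restricts to $1-{\cal A}$ on $\BB$, so it is admissible. The equation for $D$ is solved by $\hat D=0$, a condition of the type met for supersymmetric branes in \cite{mmms}. The theorem then gives an off-shell supergravity action whose bosonic part, after elimination of all auxiliary fields, is exactly
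\[
e\,L_{\rm E.H}+e-\sqrt{-\det\big(g_{\mu\nu}-2g_{i\bar j}\,\partial_{(\mu}\varphi^i\partial_{\nu)}\pb^j+f_{\mu\nu}\big)}\ .
\]
The case $n=3$ is that of a D3-brane in an unwarped Calabi-Yau space. The form $c$ is proportional to the square of the K\"ahler form, which is non-zero for $n\ge2$. Terms with four fermionic superfields vanish on $\BB$ and cannot produce it. This explains why the construction of \cite{klo} does not suffice beyond one complex scalar.

\subsection{Pure gauge theories}

Take $n=0$ and any $G$. Let $L(f)$ be real, analytic and invariant, with $L(0)=0$ and a non-degenerate kinetic term. Then {\it $L(f)$ is obtained by eliminating $D$ from an admissible Lagrangian if and only if its restriction to $f_-=0$ is purely quadratic.}

Indeed, an admissible Lagrangian is $L_h$ plus an element of ${\cal I}_+{\cal I}_-$. Such an element vanishes to second order at $\bar X=0$. For $f_-=0$ the solution is thus $D=0$, and only $L_h$ remains.

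Conversely, suppose that every term of $L(f)$ beyond the quadratic one contains both $f_+$ and $f_-$. The Lorentz invariants of the $f^a_+$ are generated by their scalar and triple products. These are the values at $D=0$ of invariant elements of ${\cal I}_+$, namely the minors with their spinor indices contracted with $\e$ or with $f_+^c$. The same holds for $f_-$. With convergence and covariance handled as in Section \ref{sec:rest}, the higher terms of $L(f)$ are therefore the value at $D=0$ of an invariant element of ${\cal I}_+{\cal I}_-$.

The coefficient of $D^a$ in this element vanishes when $f_+=0$ or $f_-=0$. By the same argument it is the value at $D=0$ of an element of ${\cal I}_+{\cal I}_-$, and we subtract $D^a$ times the latter. Then $D=0$ is the solution and we recover $L(f)$.

For $G=U(1)$, the theorem also gives a proof of the general form of the bosonic Lagrangian proposed in \cite{fnoyy}.

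\subsection{Four-derivative terms for scalars}

For one complex scalar, $(\partial_\mu\varphi\,\partial^\mu\pb)^2$ is not admissible, since it has $t\neq0$. The completion of arbitrary scalar Lagrangians described in \cite{klo} avoids this conclusion by allowing coefficients which are singular at $\partial\varphi=0$.

For neutral scalars and $F=0$, the part of $L_\beta+\cc$ proportional to $\e^{\mu\nu\rho\sigma}$ is a Wess-Zumino term, with five-form proportional to $\partial c-\bar\partial\bar c$ \cite{nr}. The theorem shows that no other Wess-Zumino term can occur in a first-order Lagrangian. It also shows that the accompanying term, proportional to $c+\bar c$, cannot be removed: if $c+\bar c=0$, then $\partial c=-\partial\bar c=0$ and the five-form vanishes.

By \eqref{eq:Lb} the bosonic part has no derivative of $F$, also after gauging and coupling to supergravity. This is compatible with the obstruction of \cite{nitta}, which concerns a term with two fermions.

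\section{Conclusion}

Beyond quadratic order in first derivatives, the three functions of $N=1$ supergravity are supplemented by the tensors $\zeta$, $\beta$ and $T$. These data exhaust the $F$-independent part of all first-order couplings, and whether a given Lagrangian belongs to this class is decided by restricting it to the configurations \eqref{eq:B}.

The result has some limits. It is local in field space, and analyticity excludes couplings which are singular when supersymmetry is restored, such as those of \cite{fkr}. The necessary condition is imposed in flat space, so couplings to the curvature are not classified. The action \eqref{eq:action} allows any superpotential, but we have not classified all the terms depending on $F^i$, which matter when $W\neq0$. Finally, as in \cite{klo,fnoyy}, the absence of higher derivatives is a statement about the bosonic sector only.

\appendix
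\section{Conventions}\label{app:conv}

The metric is $\eta_{\mu\nu}={\rm diag}(1,-1,-1,-1)$ and the reduced Planck mass is one. Spinor indices are never raised, and $\e_{12}=\e^{12}=1$ for both kinds of indices. The contractions are
\begin{gather*}
\langle\psi\psi'\rangle=\e^{\alpha\beta}\psi_\alpha\psi'_\beta\ ,\qquad
[\bar\psi\bar\psi']=\e^{\ad\bd}\bar\psi_\ad\bar\psi'_\bd\ ,\qquad
P\!\cdot\!P'=\e^{\alpha\beta}\e^{\ad\bd}P_{\alpha\ad}P'_{\beta\bd}\ ,\\
\tr X=\e^{\alpha\beta}X_{\alpha\beta}\ ,\qquad
X\!\cdot\!X'=\e^{\alpha\beta}\e^{\gamma\delta}X_{\alpha\gamma}X'_{\beta\delta}\ ,
\end{gather*}
and similarly for matrices with two dotted indices. Antisymmetrisation has unit weight, and a comma denotes a derivative with respect to a scalar field.

Vector indices are converted with the constant multiple of $\sigma^\mu$ for which $\{\D_\alpha,\Db_\ad\}=\nabla_{\alpha\ad}$ in flat superspace. We normalise $W_\alpha$ and $\bar W_\ad$ so that \eqref{eq:low} holds. The form of that relation follows from the Jacobi identity. With these choices the barred quantities in \eqref{eq:letters} are the complex conjugates of the unbarred ones up to non-zero constants, which do not affect any argument. The symbol c.c.\ denotes the true complex conjugate.

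\section{The ideal of $Z_+\cup Z_-$}\label{app:ideal}

We show that a polynomial in $P,\bar P,f,D$ which vanishes on $Z_+\cup Z_-$ belongs to ${\cal I}_+{\cal I}_-$. We use the following classical result \cite{bv}: the $2\times2$ minors of a $2\times N$ matrix of independent variables generate a prime ideal, and the quotient ring is Cohen-Macaulay of dimension $N+1$.

The entries of $M_+$ are independent, and so are those of $M_-$. The two matrices share only the variables $D^a$. The polynomial ring is thus
\[
R=\mathbb C[M_+]\otimes_{\mathbb C[D]}\mathbb C[M_-]\ .
\]
The ideals ${\cal I}_\pm$ of $R$ are prime, so the polynomial belongs to ${\cal I}_+\cap{\cal I}_-$.

Let $R_+$ be the quotient of $\mathbb C[M_+]$ by the minors. A matrix of rank one is $(M_+)_{\alpha I}=e_\alpha z_I$ with $e\neq0$. For each $e$, the equations $D^a=0$ are $p$ independent linear conditions on $z$. They therefore lower the dimension from $N+1$ to $N+1-p$, and the $D^a$ are part of a homogeneous system of parameters. Since $R_+$ is Cohen-Macaulay, it is a free module over $\mathbb C[D]$.

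It follows that $R/{\cal I}_+=R_+\otimes_{\mathbb C[D]}\mathbb C[M_-]$ is free over $\mathbb C[M_-]$, as is $R$ itself. Consider the inclusion in $\mathbb C[M_-]$ of the ideal generated by the minors $\Lambda^-$. It remains injective after taking the tensor product with $R/{\cal I}_+$. This means that the map ${\cal I}_-/{\cal I}_+{\cal I}_-\to R/{\cal I}_+$ is injective, that is
\[
{\cal I}_+\cap{\cal I}_-={\cal I}_+{\cal I}_-\ .
\]

\end{document}
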